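\documentclass[a4paper,11pt]{article}
\usepackage[T1]{fontenc}
\usepackage[english]{babel}
\usepackage{amsmath,amssymb,amsthm,enumitem,mathtools,hyperref}

\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\R}{\mathbb R}
\newcommand{\C}{\mathbb C}
\newcommand{\Sp}{\mathbb S}
\newcommand{\Hm}{\mathcal H}
\newcommand{\M}{\mathcal M}
\newcommand{\U}{\mathcal U}
\newcommand{\B}{\mathcal B}
\newcommand{\LL}{\mathcal L}
\newcommand{\Nb}{\mathcal N}
\DeclareMathOperator{\sech}{sech}
\DeclareMathOperator{\dv}{div}
\DeclareMathOperator{\re}{Re}
\DeclareMathOperator{\imag}{Im}

\begin{document}

\title{Conical singularities of three-dimensional steady capillary-gravity water waves}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
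We prove that surface tension does not prevent singularities in three-dimensional steady irrotational water flows. Every triangular channel carries an exact capillary flow whose free surface is a convex cone standing on the bottom edge, and whose speed blows up like $r^{-1/2}$ at the vertex. Reflection gives singular flows with any number $N\ge3$ of air cones and no solid boundary. The cones are found by global continuation for a free boundary problem on the sphere. For arbitrary gravity, each of them occurs as an isolated singularity of a doubly periodic travelling wave, forced by a smooth surface pressure that vanishes near the singular point.
\end{abstract}

\section{Introduction}
The aim of this paper is to construct steady irrotational flows of an ideal fluid whose free surface is subject to surface tension and nevertheless has a singular point. There the surface is asymptotically conical, and both its curvature and the fluid speed are unbounded. To the best of our knowledge, no such solution of the steady water wave equations was known. Four aspects of the result should be pointed out.

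First, it concerns a question left open by global bifurcation theory. Without surface tension, the basic singularity is the corner of Stokes \cite{AFT,Plotnikov}; see \cite{VW} for axisymmetric flows. Surface tension, by contrast, is a regularising mechanism. Surfaces of class $C^2$ are analytic \cite{CM,KLM} (see also \cite{AM}), and the explicit planar families \cite{Crapper,Kinnersley} are smooth up to self-contact. Weak planar solutions are studied in \cite{WZ}. Wahl\'en and Weber \cite{WW} used the gain of derivatives provided by the curvature to construct global continua of planar waves with arbitrary vorticity, but had to leave loss of $C^{1,\beta}$ regularity and contact with the bed among the possible outcomes. In three dimensions, the small waves of \cite{RS,CN} have recently been complemented by global families due to Hilder, To, and Wahl\'en \cite{HTW}, with corresponding alternatives. It is thus natural to ask whether the equations have singular solutions at all. We show that in three dimensions they do, both at the bed and away from it.

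Second, our basic solutions are exact, and no force or source acts at the vertex. They are homogeneous, like the corner flow of Stokes. Their scaling is that of Taylor's electrified cone \cite{Taylor}: the curvature of a cone can balance the squared gradient of a potential of degree $1/2$. Taylor's cone is circular and its potential satisfies a Dirichlet condition. With the Neumann condition of hydrodynamics there is no planar or axisymmetric solution of this kind (Remark \ref{rem:nosym}), so the cross-section is itself a free boundary. Time-dependent self-similar capillary waves, for which we refer to \cite{CCGGP}, are a different matter.

Third, the construction is not perturbative. It works in a triangular channel of any opening angle less than $\pi$, where the free surface is a Lipschitz graph. We cast a problem on the sphere into the form ``identity plus compact'', as is done for planar waves in \cite{WW}, and continue a convex cross-section from a narrow one to one which nearly blocks the channel. On the way a Neumann eigenvalue has to pass through $3/4$, the value that belongs to degree $1/2$. The use of degree theory for convex free boundaries goes back to Leray \cite{Leray}. The main work lies in the a priori bounds.

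Fourth, the singularities survive gravity and occur in doubly periodic travelling waves, also over a flat bed. This step is in the spirit of the perturbation of minimal cones in \cite{CHS} and uses the method of Kondrat'ev \cite{Kondratev}. We stress its limitation: the periodic waves are forced by a smooth pressure, which vanishes near the singular point but is not claimed to vanish elsewhere. Hence the unforced equations have singular solutions locally for all values of the physical parameters, but we do not prove that an unforced global branch reaches one of them.

The paper has the following structure. Section \ref{sec:problem} contains the equations and some preliminaries, and Section \ref{sec:reform} the fixed point formulation. The a priori bounds are proved in Section \ref{sec:bounds}. In Section \ref{sec:global} we obtain the cones; see Theorem \ref{thm:cones}. The periodic waves are constructed in Section \ref{sec:waves}; see Theorem \ref{thm:waves}.

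\section{Statement of the problem and preliminaries}\label{sec:problem}
Let the water occupy $\Omega\subset\R^3$, bounded by a free surface $S$ and possibly by a bed, and let $n$ be the outer normal. In a frame moving with the wave, the velocity potential $\Phi$ satisfies
\begin{subequations}\label{eq:WW}
\begin{align}
\Delta\Phi&=0&&\text{in }\Omega,\\
\partial_n\Phi&=0&&\text{on }S\text{ and on the bed},\\
\tfrac12|\nabla\Phi|^2+gx_3-\sigma\Hm+P&=Q&&\text{on }S.
\end{align}
\end{subequations}
Here $g\ge0$ is gravity, $\sigma>0$ is the coefficient of surface tension, $Q\in\R$, and $P$ is the applied pressure. Moreover, $\Hm=-\dv_Sn$ is the sum of the principal curvatures, which is non-negative if the air region is convex.

We write $x=r\omega$ with $r=|x|$. Let $g=Q=P=0$, let $\Omega$ be the cone over $\Sigma\subset\Sp^2$, and put
\begin{equation}\label{eq:ansatz}
\Phi_*=\sqrt\sigma\,r^{1/2}f(\omega).
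\end{equation}
Denote by $s$ and $\kappa$ the arc length and geodesic curvature of the free part of $\partial\Sigma$, so that $\Hm=\kappa/r$. Then $\Phi_*$ solves \eqref{eq:WW} if and only if
\begin{subequations}\label{eq:sphere}
\begin{align}
\Delta_\Sp f+\tfrac34f&=0\quad\text{in }\Sigma,\qquad\partial_nf=0\quad\text{on }\partial\Sigma,\label{eq:sphere1}\\
\kappa&=\tfrac12f_s^2+\tfrac18f^2\quad\text{on the free part of }\partial\Sigma.
\end{align}
\end{subequations}

\begin{remark}\label{rem:nosym}
In the plane a cone has straight sides, so the dynamic condition forces the velocity to vanish. If $\Sigma$ and $f\ne0$ are axisymmetric, with polar angle $\theta$ and azimuth $\xi$, then $f_\theta\cos\xi$ is a Dirichlet eigenfunction with the same eigenvalue and with zero mean. The eigenvalue is therefore at least $2$, which excludes \eqref{eq:sphere1}.
\end{remark}

Fix $0<\ell<\pi/2$ and a H\"older exponent $0<\beta<1$. We use Mercator coordinates with poles $\pm e_1$,
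\[\omega=(\tanh\tau,\ \sech\tau\sin\xi,\ \sech\tau\cos\xi),\]
in which the metric is $\rho\,(d\xi^2+d\tau^2)$ with $\rho\coloneqq\sech^2\tau$. Until the end of Section \ref{sec:bounds}, $\nabla$, $\Delta$, and integrals over two-dimensional regions refer to the flat metric in $(\xi,\tau)$. The cone over the lune $\Lambda\coloneqq\{|\xi|<\ell\}$ is the triangular channel $x_3>|x_2|\cot\ell$. The gnomonic chart
\[y=(\omega_2/\omega_3,\ \omega_1/\omega_3)=(\tan\xi,\ \sinh\tau/\cos\xi)\]
maps $\Lambda$ onto the strip $|y_1|<\tan\ell$ and great circles to lines.

We call $K\subset\Lambda$ \emph{admissible} if its gnomonic image is a compact convex body with $C^{2,\beta}$ boundary, symmetric in both axes. The air will be the cone over $K$, and $\Sigma\coloneqq\Lambda\setminus K$. The arc $\Gamma\coloneqq\partial K\cap\{\xi\ge0,\tau\ge0\}$ runs from the \emph{top} $(\xi,\tau)=(0,b)$ to the \emph{tip} $(a,0)$, and we orient it in this way. Let $(\sin\alpha,\cos\alpha)$ be the direction in the $(\xi,\tau)$-plane of the outer normal of $K$ along $\Gamma$.

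\begin{lemma}\label{lma:geometry}
The angle $\alpha$ increases from $0$ to $\pi/2$ along $\Gamma$. There is $c_\ell>0$ such that, for $t\ge0$,
\begin{equation}\label{eq:geometry}
c_\ell\le\int_\Gamma\kappa\cos\alpha\,ds\le\int_\Gamma\kappa\,ds\le\frac\pi2,\qquad|\Gamma|\ge a,\qquad|\Gamma\cap\{\tau\ge t\}|\le6e^{-t}.
\end{equation}
\end{lemma}
\begin{proof}
By the formula for the curvature under a conformal change of metric,
\begin{equation}\label{eq:frenet}
d\xi=\cosh\tau\cos\alpha\,ds,\qquad d\tau=-\cosh\tau\sin\alpha\,ds,\qquad d\alpha=\kappa\,ds+\tanh\tau\,d\xi.
\end{equation}
Convexity gives $d\xi\ge0$ and $\kappa\ge0$. So $\alpha$ increases, $\tau$ decreases, and $\int_\Gamma\kappa\,ds\le\pi/2$. Let $\alpha_1\coloneqq(\ell+\pi/2)/2$. On the initial arc where $\alpha\le\alpha_1$ we have $\int\kappa\,ds\ge\alpha_1-\ell$, so we can take $c_\ell=(\alpha_1-\ell)\cos\alpha_1$. The tip has distance $a$ from the meridian $\xi=0$. Finally, $ds\le2e^{-\tau}(|d\xi|+|d\tau|)$ and $2(\ell+1)<6$.
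\end{proof}

It follows that a quarter of $\Sigma$ has the form
\[D\coloneqq\{\chi(\tau)<\xi<\ell,\ \tau>0\},\]
where $\chi$ is non-increasing, $\chi(0)=a$, and $\chi=0$ on $[b,\infty)$. Let $\mu=\mu(K)$ be the lowest Neumann eigenvalue of $-\Delta_\Sp$ on $\Sigma$ among functions odd in $\tau$. Since $\Sigma\cap\{\tau>0\}$ is connected, $\mu$ is simple. Its normalised eigenfunction $f_K$ is even in $\xi$ and can be taken positive in $D$. Thus
\[\mu=\min\left\{\int_D|\nabla u|^2\Big/\int_D\rho u^2:\ u=0\text{ on }(a,\ell)\times\{0\}\right\}.\]
As $\pi/\ell>2$, separation of variables in $\{\tau>b\}$ shows that $f_K$ is bounded and $\nabla f_K=O(e^{-2\tau})$ as $\tau\to\infty$.

\begin{lemma}\label{lma:eigen}
For admissible $K$ the following holds:
\begin{enumerate}[label=(\roman*)]
\item $\mu\le2$;
\item $\mu^{-1}\le\frac12+a\left((\ell-a)^{-1}+2\ell\right)$;
\item $\mu\le\pi\left(\ell(1-\tanh T)\,|\log(\ell-a)|\right)^{-1}$ if $T\ge\max\{1,b\}$ and $\ell-a<1$;
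\item $f_K$ and $\partial_sf_K$ have no common zero on $\partial K$.
\end{enumerate}
\end{lemma}
\begin{proof}
(i) The function $u=\tanh\tau$ satisfies $-\Delta u=2\rho u$, and its derivative in the direction pointing out of $D$ is non-positive on $\Gamma$. Now integrate by parts.

(ii) Let $f=f_K$ and $E=\int_D|\nabla f|^2$. Since $\tanh\tau$ is the ground state on the half-line, $\int_{D\cap\{\xi>a\}}\rho f^2\le E/2$. For $\xi<a$ we use
\[f(\xi,\tau)^2\le\frac2{\ell-a}\int_a^\ell f(\xi',\tau)^2\,d\xi'+2\ell\int_{\chi(\tau)}^\ell f_\xi(\xi',\tau)^2\,d\xi',\]
multiply by $\rho\le1$, and integrate.

(iii) Let $e=\ell-a$ and let $d$ be the flat distance to $(\ell,0)$. Take the test function which is $0$ for $d\le e$, $1$ for $d\ge\sqrt e$, and affine in $\log d$ in between. Its energy is at most $\pi/|\log e|$, and it equals $1$ on $\{\tau>T\}$.

(iv) By Hopf's lemma, $f_K\ne0$ on $\partial K\cap\{\tau\ne0\}$. Near the tip, straighten $\partial K$ by a conformal map which respects the symmetry in $\tau$; it is a $C^1$-diffeomorphism up to the boundary. After even reflection across the straightened boundary, $f_K$ is positive and superharmonic in a half-disc and vanishes on its diameter. Hopf's lemma gives $\partial_sf_K\ne0$ at the tip.
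\end{proof}

\section{On the reformulation}\label{sec:reform}
We release the condition $\mu=3/4$ and prescribe the tip instead. For a homotopy we also add a constant to the curvature. Given $a\in(0,\ell)$, we thus look for an admissible $K$ with tip $(a,0)$, a non-negative multiple $f$ of $f_K$, and a constant $\varepsilon\ge0$ such that
\begin{equation}\label{eq:aux}
\kappa=\tfrac12f_s^2+\tfrac18f^2+\varepsilon\quad\text{on }\partial K.
\end{equation}
A solution with $\varepsilon=0$ and $\mu(K)=3/4$ solves \eqref{eq:sphere}.

Let $X$ be the space of even, $\pi$-periodic functions of class $C^{2,\beta}$ on $\R$, and
\[\U\coloneqq\{h\in X:h''+h>0,\ h(0)<\tan\ell\}.\]
Each $h\in\U$ is the support function of the gnomonic image of an admissible set $K[h]$, with $h(0)$ the extent in the $y_1$-direction. The boundary point with normal angle $\theta$ is $y=(h+ih')e^{i\theta}$. For the curve $p=(y,1)$, projected to the sphere, $|\kappa|=|\det(p,p',p'')|\,|p|^3/|p\times p'|^3$. This gives
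\begin{equation}\label{eq:kappa}
\kappa=\frac{J[h]}{h''+h},\qquad J[h]\coloneqq\left(1+\frac{h'^2}{1+h^2}\right)^{3/2}.
\end{equation}
Let $W[h](\theta)$ be the value of $\frac12(\partial_sf_K)^2+\frac18f_K^2$ at this point, where $K=K[h]$. It is positive by Lemma \ref{lma:eigen}(iv). On $\pi$-periodic functions, $\partial_\theta^2+1$ has the positivity preserving inverse $k\mapsto\frac12\int_0^\pi k(\cdot+\vartheta)\sin\vartheta\,d\vartheta$. Hence we can define, for $(t,a,h)\in[0,1]\times(0,\ell)\times\U$,
\[\M(t,a,h)\coloneqq\frac{\tan a}{G(0)}\,G,\qquad G\coloneqq(\partial_\theta^2+1)^{-1}\frac{J[h]}{tW[h]+1-t}.\]

\begin{lemma}\label{lma:reform}
If $h=\M(t,a,h)$, then $K[h]$ solves \eqref{eq:aux} with $f=\sqrt{At}\,f_K$ and $\varepsilon=A(1-t)$ for some $A>0$. For $t=0$, the only fixed point is $h\equiv\tan a$, and the derivative $\M_h$ vanishes there.
\end{lemma}
\begin{proof}
At a fixed point, $h(0)=\tan a$, and \eqref{eq:kappa} yields $\kappa=A(tW+1-t)$ with $A=G(0)/\tan a$. If $t=0$, then $\partial K$ is a circle, which by symmetry is centred at $e_3$. Finally, $J[h]=1+O(\|h'\|^2_{C^{0,\beta}})$ near any constant function.
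\end{proof}

\begin{lemma}\label{lma:Mcompact}
The maps $\M$ and $h\mapsto\mu(K[h])$ are continuous, and $\M$ is locally compact.
\end{lemma}
\begin{proof}
Locally in $\U$, the curves $\partial K[h]$ are uniformly of class $C^{2,\beta}$, and arc length is uniformly of class $C^{1,\beta}$ in $\theta$. By Schauder estimates, $W[h]$ is locally bounded in $C^{1,\beta}$. The eigenvalue $\mu$ is simple, so $\mu$ and $f_K$ depend continuously on the domain, and $W[h]$ is continuous with values in $C^{0,\beta}$. Therefore $\M$ is continuous and locally bounded in $C^{3,\beta}$.
\end{proof}

\section{A priori bounds}\label{sec:bounds}
In this section $(K,f,\varepsilon)$ solves \eqref{eq:aux}. Since $f$ vanishes at the tip, \eqref{eq:geometry} implies
\begin{equation}\label{eq:basic}
\int_\Gamma f_s^2\,ds\le\pi,\qquad\max_{\partial K}|f|\le\sqrt{6\pi}<5,\qquad\varepsilon\le\frac\pi{2a}.
\end{equation}
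It also implies $(f,\varepsilon)\ne(0,0)$, so that $\kappa>0$ by Lemma \ref{lma:eigen}(iv).

\subsection{Distance from the poles}
If $K$ approached the poles, all of its curvature would concentrate there. We show that the flow is then too weak to sustain this curvature.

\begin{lemma}\label{lma:height}
There is $T=T(\ell)\ge1$ such that $b\le T$ for all solutions of \eqref{eq:aux} with any $a\in(0,\ell)$.
\end{lemma}
\begin{proof}
Suppose that $b\to\infty$ along a sequence of solutions, whose index we suppress. Constants $C$ depend only on $\ell$.

\emph{Step 1: the curvature leaves every bounded range of $\tau$.} The set $K$ contains the geodesic from the tip to the top. In the gnomonic chart this means that
\[\frac{\tan\chi(\tau)}{\tan a}+\frac{\sinh\tau}{\cos\chi(\tau)\sinh b}\ge1,\qquad0\le\tau\le b.\]
Hence $a-\chi(\tau)\to0$ for every fixed $\tau$. Fix $t>0$, and let $\alpha_t$ be the value of $\alpha$ at height $t$. Between the heights $t$ and $t+1$ we have $\alpha\le\alpha_t$, so \eqref{eq:frenet} gives $\cot\alpha_t\le\chi(t)-\chi(t+1)\to0$. Consequently,
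\begin{equation}\label{eq:step1}
\int_{\Gamma\cap\{\tau\le t\}}\kappa\,ds\le\frac\pi2-\alpha_t\to0.
\end{equation}
In particular $\varepsilon\to0$, because the length of $\Gamma\cap\{\tau\le1\}$ is bounded below.

\emph{Step 2: $M\coloneqq\sup_Df\to0$.} By \eqref{eq:geometry} and \eqref{eq:basic},
\[m\coloneqq\max_\Gamma f\le\int_\Gamma|f_s|\,ds\le\Big(12\int_{\Gamma\cap\{\tau\le t\}}\kappa\,ds\Big)^{1/2}+(6\pi e^{-t})^{1/2}\]
for every $t$, so $m\to0$. Consider $-\Delta_\Sp$ on the fixed spherical triangle $U=\{0<\xi<\ell,\ \tau>0\}$, with Dirichlet conditions on the equator and on the segment $\{\xi=0,\ 0<\tau<1\}$, and Neumann conditions elsewhere. Without the segment the lowest eigenvalue would be $2$, with eigenfunction $\tanh\tau$. With the segment it is therefore larger than $2$. Hence $-\Delta_\Sp v-2v=2$ has a bounded solution $v\ge0$ with these boundary conditions.

For $b\ge1$, the function $w=(f-m(1+v))^+$, extended by zero from $D$ to $U$, satisfies the Dirichlet conditions. Testing the equations for $f$ and $v$ with $w$, and using $\mu\le2$, we get $\int|\nabla w|^2\le2\int\rho w^2$. Thus $w=0$, and $M\le Cm\to0$.

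\emph{Step 3: decay of the energy.} We use an argument of Saint-Venant type (cf.\ \cite{Toupin}). Let $E(t)\coloneqq\int_{D\cap\{\tau>t\}}|\nabla f|^2$, so that $E(0)=\mu\int_D\rho f^2\le CM^2$. Let $\bar f$ be the mean of $f(\cdot,t)$ over $(\chi(t),\ell)$. By Green's formula and Wirtinger's inequality,
\begin{align*}
E(t)&=-\int_{\chi(t)}^\ell(f-\bar f)f_\tau\,d\xi+\mu\int_{D\cap\{\tau>t\}}\rho f(f-\bar f)\\
&\le-\frac\ell{2\pi}E'(t)+CM^2e^{-2t}.
\end{align*}
Since $2\pi/\ell>2$, it follows that $E(t)\le CM^2e^{-2t}$, and so
\begin{equation}\label{eq:step3}
\int_De^\tau|\nabla f|^2=E(0)+\int_0^\infty e^tE(t)\,dt\le CM^2.
\end{equation}

\emph{Step 4: a Rellich identity.} Let $\zeta(\tau)\ge0$ be smooth, equal to $0$ near $0$ and to $1$ on $[1,\infty)$, and put $k\coloneqq\zeta\cosh\tau$. Then
\[\dv\left(kf_\tau\nabla f-\tfrac12k|\nabla f|^2e_\tau\right)=-\mu\rho kff_\tau+\tfrac12k'(f_\tau^2-f_\xi^2).\]
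We integrate over $D$. There is no flux through the vertical sides, the equator, or $\tau=\infty$. On $\Gamma$ we have $|\nabla f|^2=\rho f_s^2$, the flat line element is $\cosh\tau\,ds$, and the outer normal of $D$ has $\tau$-component $-\cos\alpha$. With \eqref{eq:step3} we obtain
\[\frac12\int_\Gamma\zeta f_s^2\cos\alpha\,ds\le C\int_D\left(e^\tau|\nabla f|^2+e^{-3\tau}M^2\right)\le CM^2.\]
Therefore \eqref{eq:aux} yields
\[\int_\Gamma\kappa\cos\alpha\,ds\le\int_{\Gamma\cap\{\tau\le1\}}\kappa\,ds+CM^2+6\varepsilon\to0,\]
which contradicts \eqref{eq:geometry}.
\end{proof}

\subsection{A planar Liouville theorem}
Concentration of curvature elsewhere is excluded by a balance of forces, in the form of Blasius' contour integral. The air region must be unbounded here, in view of McLeod's bubble \cite{McLeod}.

\begin{lemma}\label{lma:liouville}
Let $K\subset\C$ be closed, convex, and unbounded, with non-empty interior and $C^2$ boundary of curvature $\kappa$. Let $u$ be bounded and holomorphic outside $K$, and continuous up to $\partial K$. If $\bar u$ is tangent to $\partial K$ and $|u|^2=2\kappa$ there, then $\kappa\equiv0$.
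\end{lemma}
\begin{proof}
If $\partial K$ is disconnected, then $K$ is a strip. Otherwise $\partial K$ is a single curve, whose tangent angle $\theta$ increases through an interval $I$ of length at most $\pi$. The interior of $K$ contains a ray, which we may assume to be $(-\infty,0]$. Off this ray the principal branch of $z^{1/4}$ satisfies $\re z^{1/4}\ge|z|^{1/4}/\sqrt2$. Cauchy's theorem thus gives
\[\int_{\partial K}u^2\exp(-\delta z^{1/4})\,dz=0,\qquad\delta>0.\]
On $\partial K$ we have $u^2\,dz=|u|^2e^{-i\theta}\,ds=2e^{-i\theta}\,d\theta$, which is a finite measure. Letting $\delta\to0$, we find $\int_Ie^{-i\theta}\,d\theta=0$. Hence $I$ has length zero.
\end{proof}

\subsection{Compactness}
\begin{lemma}\label{lma:compact}
For $0<a_0<a_1<\ell$, the set of $(t,a,h)\in[0,1]\times[a_0,a_1]\times\U$ with $h=\M(t,a,h)$ is compact, and all such $h$ are smooth.
\end{lemma}
\begin{proof}
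We consider all solutions of \eqref{eq:aux} with $a\in[a_0,a_1]$. By Lemma \ref{lma:height}, the sets $K$ lie in a fixed compact subset of $\Lambda$. Put $\lambda\coloneqq\max\kappa$.

We first bound the gradient by a standard auxiliary function (cf.\ \cite{Sperb}). Bochner's formula and $|\nabla_\Sp^2f|^2\ge\mu^2f^2/2$ give
\[\tfrac12\Delta_\Sp\left(|\nabla_\Sp f|^2+\tfrac\mu2f^2\right)\ge\left(1-\tfrac\mu2\right)|\nabla_\Sp f|^2\ge0.\]
If we identify the sides $\xi=\pm\ell$, the function in brackets is bounded and subharmonic on a surface with boundary $\partial K$ and two punctures. By the maximum principle, \eqref{eq:aux}, and \eqref{eq:basic},
\begin{equation}\label{eq:gradient}
|\nabla_\Sp f|^2+\tfrac\mu2f^2\le2\lambda+25\quad\text{in }\Sigma.
\end{equation}

Suppose that $\lambda\to\infty$ along a sequence, the maximum being attained at $p\in\partial K$. In the gnomonic chart, translate $p$ to the origin, make the metric Euclidean there by a linear map, and dilate by $\lambda$. The rescaled metrics converge locally smoothly to the Euclidean one. The rescaled sets $K$ are convex, their curvatures are bounded, and their diameters tend to infinity because $a\ge a_0$. By Blaschke's rolling theorem \cite{Blaschke}, a disc of fixed radius rolls freely inside them, so their boundaries are uniformly of class $C^{1,1}$.

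In the rescaled metric, $F\coloneqq\lambda^{1/2}f$ satisfies the Neumann condition, and by \eqref{eq:gradient} and \eqref{eq:basic}
\[|\nabla F|^2\le2+o(1),\qquad\Delta F=-\mu\lambda^{-3/2}f\to0\quad\text{locally uniformly}.\]
The rescaled curvature is $\frac12|\nabla F|^2+O(\lambda^{-1})$, again by \eqref{eq:basic}. The $C^{1,\beta}$ estimate for the Neumann problem \cite{Lieberman} bounds $\nabla F$, and hence the curvature, locally in $C^{0,\beta}$. Along a subsequence, the boundaries therefore converge locally in $C^2$, and $F_1-iF_2$ converges locally uniformly up to the boundary, the indices denoting partial derivatives. The limit satisfies the hypotheses of Lemma \ref{lma:liouville} and has curvature $1$ at the origin. This is a contradiction.

Thus $\kappa$ is bounded, and so are $f$ and $\nabla_\Sp f$. The same $C^{1,\beta}$ estimate, followed by alternate use of \eqref{eq:aux} and Schauder estimates, bounds $\partial K$ in every $C^k$, and likewise $f$ near $\partial K$. Every sequence of solutions hence has a subsequence converging smoothly to a solution of \eqref{eq:aux}. The limit has $\kappa>0$, as noted after \eqref{eq:basic}, so $\kappa$ is also bounded below uniformly. The claim now follows from \eqref{eq:kappa} and Lemmas \ref{lma:reform} and \ref{lma:Mcompact}.
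\end{proof}

\section{Global continuation}\label{sec:global}
We use the continuation theorem of Leray and Schauder \cite{LS} in the following form.

\begin{theorem}\label{thm:LS}
Let $U$ be an open subset of a Banach space $X$, and let $M\colon[a_0,a_1]\times U\to X$ be continuous and locally compact. Assume that $\mathcal Z=\{(a,x):x=M(a,x)\}$ is compact. Then the total fixed point index of $M(a,\cdot)$ in $U$ does not depend on $a$. If it is not zero, a connected subset of $\mathcal Z$ meets both $\{a_0\}\times U$ and $\{a_1\}\times U$.
\end{theorem}

We arrive at our first main result.

\begin{theorem}\label{thm:cones}
Let $\sigma>0$ and $g=Q=P=0$. Then \eqref{eq:WW} has a solution of the form \eqref{eq:ansatz} in each of the following situations:
\begin{enumerate}[label=(\roman*)]
\item The bed is the channel wall $x_3=|x_2|\cot\ell$, with any $0<\ell<\pi/2$. The free surface is the graph of a convex function which is positively homogeneous of degree one, and it meets the bed only at the origin.
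\item There is no bed, and the air consists of $N$ convex cones which meet only at their common vertex, with any $N\ge3$.
\item The bed is the plane $x_3=0$, and the air consists of $N/2$ such cones, which meet the bed only at the origin, with any even $N\ge4$.
\end{enumerate}
In all cases, the cross-section of each air cone has a smooth boundary with $\kappa>0$. On the free surface,
\[|\nabla\Phi_*|^2=2\sigma\Hm=\frac{2\sigma\kappa}r.\]
Moreover, $\Phi_*$ is odd in $x_1$ and positive for $x_1>0$.
\end{theorem}
\begin{proof}
Let $T$ be as in Lemma \ref{lma:height}. By Lemma \ref{lma:eigen}(ii),(iii), we can choose $0<a_0<a_1<\ell$ such that every solution of \eqref{eq:aux} has $\mu>3/4$ if $a=a_0$, and $\mu<3/4$ if $a=a_1$.

By Lemma \ref{lma:reform}, the map $\M(0,a_0,\cdot)$ has total index $1$. In view of Lemmas \ref{lma:Mcompact} and \ref{lma:compact}, we can apply Theorem \ref{thm:LS} first with $t$ as the parameter, which shows that $\M(1,a_0,\cdot)$ has total index $1$. We then apply it with $t=1$ and $a$ as the parameter. This gives a connected set of solutions of \eqref{eq:aux} with $\varepsilon=0$ which reaches from $a=a_0$ to $a=a_1$. On this set $\mu$ is continuous, so it takes the value $3/4$. The corresponding solution satisfies \eqref{eq:sphere}.

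The cone over $K$ is the epigraph of the Minkowski functional of the gnomonic image of $K$. This proves (i). For (ii), take $\ell=\pi/N$ and reflect repeatedly in the sides of the lune. The function $f$ extends smoothly across the meridians, and also across the poles since it is bounded. If $N$ is even, a plane of reflection between two adjacent air cones meets no air cone except at the origin. Rotating this plane about the $x_1$-axis into $x_3=0$ gives (iii).
\end{proof}

\begin{remark}\label{rem:weak}
Both the kinetic energy and the area of the free surface in the ball $B_R$ are $O(R^2)$. Cutting off a test function on $B_R$ therefore changes the weak forms of the mass and momentum balances by $O(R^{3/2})$ and $O(R)$, respectively. So these balances hold across the vertex, with no concentrated source or force.
\end{remark}

\section{Periodic waves}\label{sec:waves}
Fix $g\ge0$, $Q\in\R$, periods $L_1,L_2>0$, and one of the solutions of Theorem \ref{thm:cones}. We denote its water cone by $\mathcal C$, and from now on $\Sigma$ is the full cross-section of $\mathcal C$. As $f>0$ on the connected set $\Sigma\cap\{\omega_1>0\}$, the number $3/4$ is the lowest Neumann eigenvalue of $\Sigma$ among functions odd in $x_1$, and it is simple. Write the next one as $\nu(\nu+1)$ with $\nu>1/2$, and let
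\[\delta_0\coloneqq\min\{\nu-\tfrac12,1\}.\]
We choose the bed as follows. In case (i) it is any $L_2$-periodic Lipschitz graph $x_3=d(x_2)$ with $d(x_2)=|x_2|\cot\ell$ near $0$. In case (ii) it is any horizontal plane below the origin, and in case (iii) it is the plane $x_3=0$.

Next we choose a doubly periodic reference domain $\Omega_0$ over this bed, even in $x_1$ and of bounded height, which coincides with $\mathcal C$ in a ball $B_{r_0}$. Away from the period lattice, its upper boundary $S_0$ is required to be smooth and disjoint from the bed. In case (i) we take a graph. In cases (ii) and (iii) we take a flat layer and remove disjoint tubes, which begin as the air cones, follow the plane $x_1=0$, and open into the atmosphere. In each case we arrange that the air and $\Omega_0\cap\{0<x_1<L_1/2\}$ are connected.

\subsection{The Neumann problem}
Let $\varrho$ be doubly periodic, even in $x_1$, smooth and positive off the lattice, and equal to $r$ in $B_{r_0}$. For subsets of one period cell of $\Omega_0$ or $S_0$, we let $H^k_\gamma$ be $\varrho^\gamma$ times the Sobolev space $H^k$ of the metric $\varrho^{-2}dx^2$. On the infinite cone we use $\varrho=r$. In the variable $\log r$, these are exponentially weighted Sobolev spaces on a cylinder. Their elements are $o(r^\gamma)$ when $k$ exceeds half the dimension, and $H^1_{-1/2}(\Omega_0)$ is the energy space.

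A \emph{potential} is a function $\varphi$, odd in $x_1$, such that $\varphi-c(\varphi)x_1$ is doubly periodic for a constant $c(\varphi)$. We include $|c(\varphi)|$ in its norms. Let $\Nb$ and $\Nb'$ be the parts of $\Omega_0$ within distance $\epsilon\varrho$ and $2\epsilon\varrho$ of $S_0$, where $\epsilon$ is so small that they avoid the bed. We consider weak solutions of
\begin{equation}\label{eq:neumann}
\Delta\varphi=F\text{ in }\Omega_0,\qquad\partial_n\varphi=G\text{ on }S_0,\qquad\partial_n\varphi=0\text{ on the bed}.
\end{equation}

\begin{lemma}\label{lma:neumann}
Let $\frac12<\gamma<\nu$ and let $k\ge2$ be an integer.
\begin{enumerate}[label=(\roman*)]
\item For $F=G=0$ there is a potential $\Phi_0$ solving \eqref{eq:neumann} with $c(\Phi_0)>0$ and $\Phi_0-\Phi_*\in H^1_\gamma$ near the origin. There, $\nabla^j(\Phi_0-\Phi_*)=O(r^{\gamma-j})$ on $\Nb'$ for all $j$.
\item For periodic data $F\in H^0_{\gamma-2}(\Omega_0)\cap H^{k-2}_{\gamma-2}(\Nb')$ and $G\in H^{k-3/2}_{\gamma-1}(S_0)$, odd in $x_1$, exactly one potential $\varphi\in H^1_\gamma(\Omega_0)$ solves \eqref{eq:neumann}. The solution operator is bounded into $H^1_\gamma(\Omega_0)\cap H^k_\gamma(\Nb)$.
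\item Statement (ii) also holds for odd functions on the infinite cone $\mathcal C$.
\end{enumerate}
\end{lemma}
\begin{proof}
We follow \cite{Kondratev}. On $\mathcal C$, the Fourier--Laplace transform in $\log r$ turns \eqref{eq:neumann} into the Neumann problem for $\Delta_\Sp+\lambda(\lambda+1)$ on $\Sigma$. On odd functions, its inverse is meromorphic in $-\frac12\le\re\lambda<\nu$. The only pole is a simple one at $\lambda=\frac12$, whose residue has range spanned by $f$. For large $|\imag\lambda|$ the problem is coercive. Plancherel's theorem gives unique solvability in $H^1_\gamma$, and local elliptic estimates on the cylinder give (iii). By the residue theorem, if the data belong to both classes, the solutions in $H^1_{-1/2}$ and in $H^1_\gamma$ differ by a multiple of $\Phi_*$.

On $\Omega_0$, odd periodic functions satisfy $\int\varphi^2\varrho^{-2}\le C\int|\nabla\varphi|^2$. Near the origin this follows from the eigenvalue bound on $\Sigma$, and elsewhere from Poincar\'e's inequality. By the Lax--Milgram lemma, \eqref{eq:neumann} has a unique solution in $H^1_{-1/2}$ with any prescribed value of $c(\varphi)$. Cutting off and using the result on $\mathcal C$, we see that near the origin this solution equals $A\Phi_*$ plus an element of $H^1_\gamma$. Both terms depend boundedly on the data.

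Now take $F=G=0$ and $c(\varphi)=1$. Then $\varphi=0$ on $x_1=0$ and $\varphi=L_1/2$ on $x_1=L_1/2$, so $\varphi>0$ in between by the maximum principle. For small $r$, separation of variables gives $\int_\Sigma\varphi(r\omega)f\,d\omega=A\int_\Sigma\Phi_*(r\omega)f\,d\omega$. Hence $A>0$, and $\Phi_0\coloneqq\varphi/A$ satisfies (i).

For general data, we subtract a multiple of $\Phi_0$ to achieve $A=0$. The result is unique, since every homogeneous solution of finite energy is a multiple of $\Phi_0\notin H^1_\gamma$. Local elliptic estimates give the bounds on $\Nb$ and $\Nb'$.
\end{proof}

\subsection{Computing derivatives}
For $0<\delta<\delta_0$, to be fixed below, let
\[Y\coloneqq H^{9/2}_{1+\delta}(S_0),\qquad Z\coloneqq H^{5/2}_{\delta-1}(S_0),\]
both restricted to doubly periodic functions even in $x_1$. We extend $Vn$, for $V\in Y$, boundedly and linearly to a vector field $\mathcal EV\in H^5_{1+\delta}$ which respects the symmetries and is supported within distance $\epsilon\varrho$ of $S_0$. For small $V$, the map $\Theta_V\coloneqq\mathrm{id}+\mathcal EV$ is a $C^1$-diffeomorphism of $\R^3$. It fixes the bed, and $\nabla\Theta_V=I+O(r^\delta)$.

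Pulled back by $\Theta_V$, the homogeneous Neumann problem in $\Theta_V(\Omega_0)$ becomes the conormal problem for $\dv(A_V\nabla\,\cdot\,)$. Here $A_V-I\in H^4_\delta$ is supported in $\overline\Nb$, depends smoothly on $V$, and vanishes for $V=0$. We seek the solution as $\Phi_0+\varphi$. Then $\varphi$ has to solve \eqref{eq:neumann} with
\[F=-\dv\big((A_V-I)\nabla(\Phi_0+\varphi)\big),\qquad G=-n\cdot(A_V-I)\nabla(\Phi_0+\varphi).\]
By Lemma \ref{lma:neumann} with $\gamma=\frac12+\delta$ and $k=4$, this is a contraction for small $V$, and its fixed point $\varphi_V$ depends smoothly on $V$. Let $\Phi_V\coloneqq(\Phi_0+\varphi_V)\circ\Theta_V^{-1}$, and define on $S_0$
\[\B(V)\coloneqq\left(\tfrac12|\nabla\Phi_V|^2+gx_3-\sigma\Hm-Q\right)\circ\Theta_V,\]
where $\Hm$ belongs to the surface $\Theta_V(S_0)$. The terms of order $r^{-1}$ cancel by Theorem \ref{thm:cones}, and $gx_3-Q\in Z$ as $\delta<1$. Since $H^{5/2}$ is an algebra in two dimensions, $\B$ is a smooth map from a neighbourhood of $0$ in $Y$ to $Z$.

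The usual formulas for the variation of a Neumann problem and of the mean curvature give
\begin{equation}\label{eq:DB}
\B'(0)V=-\sigma\Delta_{S_0}V+qV+\nabla\Phi_0\cdot\nabla\dot\Phi,\qquad q\coloneqq\tfrac12\partial_n|\nabla\Phi_0|^2+gn_3-\sigma|\mathrm{II}|^2.
\end{equation}
Here $\mathrm{II}$ is the second fundamental form of $S_0$, and $\dot\Phi$ is the derivative of $\varphi_V$ minus $\mathcal EV\cdot\nabla\Phi_0$, the ``good unknown'' of \cite{WW}. It is the solution in $H^1_{1/2+\delta}$ of \eqref{eq:neumann} with
\[F=0,\qquad G=\dv_{S_0}(V\nabla\Phi_0)\in H^{7/2}_{\delta-1/2}.\]
By Lemma \ref{lma:neumann} with $k=5$, the last term in \eqref{eq:DB} lies in $H^{7/2}_{\delta-1}$. It is thus of first order in $V$.

\subsection{Range}
\begin{lemma}\label{lma:range}
For all but countably many $\delta\in(0,\delta_0)$, the range of $\B'(0)$ is closed and has finite codimension in $Z$.
\end{lemma}
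\begin{proof}
Let $\LL$ be the operator \eqref{eq:DB} on the free surface of the infinite cone, formed with $\Phi_*$ and $g=0$. We write $q_*$ and $\dot\Phi_*$ for the corresponding quantities. Since $\LL$ is homogeneous,
\[\LL\big(r^{1+\lambda}v(s)\big)=r^{\lambda-1}\LL(\lambda)v,\qquad\LL(\lambda)=-\sigma\big(\partial_s^2+(1+\lambda)^2\big)+r^2q_*+\mathcal K(\lambda).\]
Here $\mathcal K(\lambda)$ comes from the nonlocal term. It involves the Neumann problem on $\Sigma$ with exponent $\lambda+\frac12$, and is therefore holomorphic in the strip $0<\re\lambda<\delta_0$.

Put $\|v\|_{m,\lambda}\coloneqq\|(1+|\lambda|^2-\partial_s^2)^{m/2}v\|_{L^2}$. On each vertical line in the strip, Lemma \ref{lma:neumann}(iii) amounts to $\|\mathcal K(\lambda)v\|_{7/2,\lambda}\le C\|v\|_{9/2,\lambda}$. So $\LL(\lambda)\colon H^{9/2}\to H^{5/2}$ is Fredholm of index zero. For large $|\imag\lambda|$ it is invertible, with $\|v\|_{9/2,\lambda}\le C\|\LL(\lambda)v\|_{5/2,\lambda}$. By the analytic Fredholm theorem, it is invertible off a discrete subset of the strip. Choose $\delta$ different from the real parts of these points. By Plancherel's theorem, $\LL\colon H^{9/2}_{1+\delta}\to H^{5/2}_{\delta-1}$ is then an isomorphism.

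We now build a right parametrix. Fix $\delta<\delta'<\delta_0$ and let $Z'\coloneqq H^{7/2}_{\delta'-1}(S_0)$, which is compactly embedded in $H^{5/2}_{\delta-1}(S_0)$. Let $\zeta_0,\zeta_1$ be radial cut-off functions supported in $B_{r_0}$, with $\zeta_0=1$ near the origin and $\zeta_1=1$ on the support of $\zeta_0$. Given $z\in Z$, put
\[V_*\coloneqq\LL^{-1}(\zeta_0z),\qquad V_1\coloneqq\zeta_1V_*.\]
Let $\dot\Phi$ belong to $V_1$ and $\dot\Phi_*$ to $V_*$. Then $\dot\Phi-\zeta_1\dot\Phi_*$ solves \eqref{eq:neumann} with
\[F=-[\Delta,\zeta_1]\dot\Phi_*,\qquad G=\dv_{S_0}(V_1\nabla\Phi_0)-\zeta_1\dv_{S_0}(V_*\nabla\Phi_*).\]
Each term in these data is either supported away from the origin or contains a derivative of $\Phi_0-\Phi_*$. Lemma \ref{lma:neumann} with $\gamma=\frac12+\delta'$ and $k=5$ therefore gives $\dot\Phi-\zeta_1\dot\Phi_*\in H^5_{1/2+\delta'}(\Nb)$. Moreover, $q-q_*=O(r^{\delta'-2})$, with corresponding bounds for all derivatives, and $[\Delta_{S_0},\zeta_1]$ is a compactly supported operator of first order. Hence $\B'(0)V_1-\zeta_0z\in Z'$.

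For the remaining part of $z$, remove from $S_0$ a small ball on which $\zeta_0=1$, together with its translates. On the resulting compact surface, solve the Dirichlet problem for $(1-\sigma\Delta_{S_0})w=(1-\zeta_0)z$. Let $V_2$ be $w$ times a cut-off function which vanishes near the removed ball and equals $1$ on the support of $1-\zeta_0$. Then $V_2\in H^{9/2}_{1+\delta'}$, and $\B'(0)V_2-(1-\zeta_0)z\in Z'$ by \eqref{eq:DB}.

All these operations are linear and bounded in $z$. So $\B'(0)(V_1+V_2)=z+\mathcal Rz$ with $\mathcal R$ compact on $Z$, and the range of $\B'(0)$ contains that of $\mathrm{Id}+\mathcal R$.
\end{proof}

\subsection{Result on periodic waves}
\begin{theorem}\label{thm:waves}
Let $g\ge0$, $\sigma>0$, $Q\in\R$, and $L_1,L_2>0$. Take any of the cones $\mathcal C$ of Theorem \ref{thm:cones}, and a bed as described at the beginning of this section. Then there are $c,\delta>0$, a smooth doubly periodic pressure $P$ which vanishes in a neighbourhood of the origin, and a solution $(\Omega,\Phi)$ of \eqref{eq:WW} with the following properties:
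\begin{enumerate}[label=(\alph*)]
\item $\Omega$ and $\Phi-cx_1$ are doubly periodic, the kinetic energy per cell is finite, and the water and the air are connected.
\item Away from the period lattice, $S$ is smooth, embedded, and disjoint from the bed.
\item Near the origin, $\Omega=\Theta(\mathcal C)$ for a $C^1$-diffeomorphism $\Theta$ with $\Theta(0)=0$ and $\nabla\Theta=I+O(r^\delta)$. At the point $\Theta(r\omega)\in S$,
\[|\nabla\Phi|^2=\frac{2\sigma\kappa(\omega)}r+O(r^{\delta-1}),\qquad\Hm=\frac{\kappa(\omega)}r+O(r^{\delta-1}).\]
\end{enumerate}
In case (i), $S$ is a Lipschitz graph which is not differentiable at the origin. In cases (ii) and (iii) the bed is flat, and in case (ii) the singular point lies above it.
\end{theorem}
\begin{proof}
Choose $\delta$ as in Lemma \ref{lma:range}. Let $\mathcal D\subset Z$ consist of the smooth functions which vanish near the origin. This subspace is dense, so there are $p_1,\dots,p_m\in\mathcal D$ spanning a complement of the range of $\B'(0)$. The smooth map
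\begin{equation}\label{eq:submersion}
Y\times\R^m\ni(V,t)\mapsto\B(V)+\sum_jt_jp_j\in Z
\end{equation}
has a surjective derivative at $(0,0)$. It therefore maps every small neighbourhood of $(0,0)$ onto a neighbourhood of $\B(0)$. By density, it takes a value $p\in\mathcal D$ at some arbitrarily small $(V,t)$. Put
\[\Theta\coloneqq\Theta_V,\qquad\Omega\coloneqq\Theta(\Omega_0),\qquad\Phi\coloneqq\Phi_V,\qquad P\circ\Theta\coloneqq\sum_jt_jp_j-p\quad\text{on }S_0.\]
Then \eqref{eq:WW} holds, $P$ vanishes near the origin, and $c=c(\Phi_0+\varphi_V)>0$.

Away from the lattice, $V$ is of class $C^3$. If it is of class $C^{k,\beta}$ with $k\ge2$, then so is $\Phi$ up to $S$. The dynamic condition is then a quasilinear elliptic equation for $V$ on $S_0$ with right-hand side of class $C^{k-1,\beta}$, whence $V\in C^{k+1,\beta}$. So $S$ and $P$ are smooth there, and $P$ extends to a smooth periodic function on $\R^3$ which vanishes near the origin.

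The asymptotics in (c) follow from $V\in H^{9/2}_{1+\delta}$, $\varphi_V\in H^4_{1/2+\delta}(\Nb)$, Lemma \ref{lma:neumann}(i), and Sobolev's embedding. The other statements hold because $\Theta-\mathrm{id}$ has a small Lipschitz constant and vanishes on the bed.
\end{proof}

\begin{remark}
Near the origin, these waves satisfy the unforced capillary-gravity equations. As in Remark \ref{rem:weak}, they do so in the weak sense across the singular point. Thus weak solutions of finite energy need not be locally regular in three dimensions. The phenomenon has at most finite codimension: since \eqref{eq:submersion} is open, every element of $Z$ close to $\B(0)$ is attained by a singular wave, up to a combination of $p_1,\dots,p_m$.
\end{remark}

\begin{remark}
Two natural questions remain open. The first is whether a periodic wave with $P\equiv0$ can have one of these singularities, for instance at the end of a global branch. The second concerns a graph touching a flat bed. This is the limiting case $\ell=\pi/2$, in which the constant $c_\ell$ in \eqref{eq:geometry} vanishes and the proof of Lemma \ref{lma:height} breaks down.
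\end{remark}

\end{document}
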